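\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{statement}{}
\newtheorem{theo}[statement]{Theorem}
\newtheorem{coro}[statement]{Corollary}
\newtheorem{proposition}[statement]{Proposition}
\newtheorem{lem}[statement]{Lemma}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Cyclicity of zero-free functions]{Cyclicity of zero-free functions in weighted Bergman type spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the growth threshold below which all zero-free functions are cyclic in a radially weighted Bergman type space. It is given by Beurling's series for the ratio of the norms of $z^n$ in two spaces. The sufficient conditions allow arbitrary growth majorants, and the converse holds for regular ones.
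\end{abstract}
\maketitle

\section{Introduction.}

Consider a Banach space $X$ of functions analytic in the unit disc $\DD$, in which the polynomials are dense and multiplication by $z$ is bounded. We write $[f]$ for the closure in $X$ of the polynomial multiples of $f$, and call $f$ cyclic if $[f]=X$, that is, if $1\in[f]$. A cyclic function has no zeros in $\DD$. We ask which restrictions on growth make this necessary condition sufficient.

By a weight we mean a continuous function $\Lambda>0$ on $(0,\infty)$ which does not increase. Set $t(z)=\log(1/|z|)$. The space $\B^\infty_\Lambda$ consists of the analytic functions with
$$
\|f\|_\Lambda=\sup_{z\in\DD}|f(z)|e^{-\Lambda(t(z))}<\infty,
$$
and $\B^{\infty,0}_\Lambda$ consists of those for which $|f|e^{-\Lambda\circ t}$ tends to $0$ at the boundary. The space $\B^p_\Lambda$, $1\le p<\infty$, is defined by the condition $fe^{-\Lambda\circ t}\in L^p(dA)$, where $dA$ is area measure. Only the values of $\Lambda$ near $0$ matter. If $\Lambda$ is unbounded, the polynomials are dense in each of the spaces
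\begin{equation}\label{emb}
\B^{\infty,0}_\Lambda\subset\B^p_\Lambda\subset\B^1_\Lambda .
\end{equation}

Keldysh \cite{KE} discovered that $S(z)=\exp(-\frac{1+z}{1-z})$ is not cyclic in the unweighted Bergman space. Beurling \cite{B} and Nikolski \cite[Chapter 2]{NN} showed, under convexity assumptions, that this obstruction disappears precisely when
\begin{equation}\label{nik}
\int_0\sqrt{\frac{\Lambda(t)}{t}}\,dt=\infty ;
\end{equation}
in terms of moments, the condition reads $\sum n^{-3/2}\log(1/\|z^n\|_\Lambda)=\infty$. Borichev, El-Fallah, and Hanine \cite[Theorems 1 and 2]{BEH} proved for every weight that $S$ is cyclic in any one of the spaces \eqref{emb} if and only if \eqref{nik} holds.

For sufficiently regular weights satisfying \eqref{nik}, Nikolski proved that every zero-free function is cyclic in the algebra $\bigcup_{c>0}\B^\infty_{c\Lambda}$. Shamoyan \cite{SH} obtained a criterion, also in the ball, for all zero-free elements of a weighted Bergman space with exponent $p$ to be cyclic for the exponents $q<p$. Inside one Banach space the situation is different, because a function can fail to be cyclic by being too large. Such examples are due to Nikolski \cite[Section 2.8]{NN}, Borichev and Hedenmalm \cite{BH}, Hedenmalm and Volberg (see \cite[Section 2.1]{BHV}), and Borichev, Hedenmalm, and Volberg \cite{BHV}; see also Atzmon \cite{AT} for zero-free invariant subspaces. This leads to the following problem, which originates in \cite[Section 2.6]{NN} and is raised again in \cite{BEH}:

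\smallskip
\emph{For which weights $\Lambda_1,\Lambda$ is every zero-free $f\in\B^\infty_{\Lambda_1}$ cyclic in $\B^{\infty,0}_\Lambda$?}
\smallskip

We say that $(\Lambda_1,\Lambda)$ is a \emph{pair} if the gap
$$
g=\Lambda-\Lambda_1
$$
is non-negative, non-increasing, and unbounded. Put
$$
h_\Lambda(x)=\inf_{t>0}\,(\Lambda(t)+xt),\qquad \gamma=h_\Lambda-h_{\Lambda_1}.
$$
Then $\|z^n\|_\Lambda=e^{-h_\Lambda(n)}$. Our answer is the condition
\begin{equation}\label{ser}
\sum_{n\ge1}\frac{\gamma(n)}{n^{3/2}}=\sum_{n\ge1}\frac1{n^{3/2}}\log\frac{\|z^n\|_{\Lambda_1}}{\|z^n\|_{\Lambda}}=\infty .
\end{equation}

To state it as an equivalence, we need a notion of regularity. Let a weight $\Lambda$ be $C^2$ smooth near $0$, with $\Lambda''>0$ and $\Lambda'(0^+)=-\infty$. For large $x$ define $\tau$ and $\lambda$ by
$$
\Lambda'(\tau(x))=-e^x,\qquad \lambda=-\tau'/\tau ,
$$
so that $1/\lambda(x)=t\Lambda''(t)/|\Lambda'(t)|$ at $t=\tau(x)$. We call $\Lambda$ \emph{regular} if
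\begin{enumerate}
\item[(R1)] $\lambda(x)$ has a limit $\lambda_\infty\in[0,1)$ as $x\to+\infty$;
\item[(R2)] for each $\beta<\pi/2$, the function $\lambda$ continues analytically and without zeros to a sector $\{|\arg\xi|<\beta,\ |\xi|>R_\beta\}$, where $\xi\lambda'(\xi)/\lambda(\xi)$ has a finite limit at infinity.
\end{enumerate}
The \emph{order} of $\Lambda$ is $1/\lambda_\infty-1\in(0,\infty]$. For example, for $\alpha>0$ and real $b$ the weights
$$
t^{-\alpha}\log^b(1/t),\qquad \exp(\log^2(1/t)),\qquad \exp(t^{-\alpha}),\qquad \exp\exp(1/t)
$$
are regular. Indeed, $\xi=\log|\Lambda'|$ is an analytic function of $y=\log\Lambda$, asymptotic to a multiple of $y$ in sectors. Inverting it, we find that $\lambda(\xi)$ is asymptotic to $1/(\alpha+1)$, $1/(2\sqrt\xi)$, $1/(\alpha\xi)$, and $1/(\xi\log\xi)$, respectively. The same is true if $t$ is replaced by $1-e^{-t}=1-|z|$.

\begin{theo}\label{main}
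Let $(\Lambda_1,\Lambda)$ be a pair with $\Lambda_1$ regular. If $\Lambda_1$ has infinite order, assume also that $g|\Lambda_1'|^{-\eps}$ is non-increasing near $0$ for some $\eps>0$. Let $X$ be any of the spaces \eqref{emb}. Then all zero-free functions in $\B^\infty_{\Lambda_1}$ are cyclic in $X$ if and only if \eqref{ser} holds.

For $\Lambda_1$ of finite order, \eqref{ser} is equivalent to
\begin{equation}\label{fin}
\int_0\frac{\Lambda(t)-\Lambda_1(t)}{\sqrt{t\Lambda(t)}}\,dt=\infty ,
\end{equation}
and for $\Lambda_1$ of infinite order it is equivalent to
\begin{equation}\label{inf}
\int_0\bigl(\Lambda(t)-\Lambda_1(t)\bigr)\frac{\Lambda_1''(t)}{|\Lambda_1'(t)|^{3/2}}\,dt=\infty .
\end{equation}
\end{theo}

The positive results quoted above correspond to a gap comparable with $\Lambda$. The true threshold can be much smaller. Take $\Lambda(t)=t^{-\alpha}$, $\alpha\ge1$, and $b>0$. By \eqref{fin}, the bound
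$$
\log|f(z)|\le \frac1{t^{\alpha}}-\frac{1}{t^{(\alpha+1)/2}\log^b(1/t)},\qquad t=t(z)\to0,
$$
forces a zero-free function to be cyclic in $\B^p_\Lambda$ if and only if $b\le1$. By \eqref{inf}, for $\Lambda_1(t)=e^{1/t}$ and $g(t)=t^be^{1/(2t)}$ the condition is $b\le0$.

Both halves of Theorem~\ref{main} hold in greater generality. The first one needs no regularity of $\Lambda_1$.

\begin{theo}\label{suf}
Let $(\Lambda_1,\Lambda)$ be a pair satisfying one of the following conditions:
\begin{enumerate}
\item[(a)] $\displaystyle\int_0\frac{g(t)\,dt}{\sqrt{t\,(\Lambda_1(t/2)+g(t))}}=\infty$;
\item[(b)] for large $x$ we have $\gamma(x)\ge\omega(x)>0$, where $\omega(x)x^{-\eps}$ is non-decreasing for some $\eps>0$ and $\int^\infty\omega(x)x^{-3/2}\,dx=\infty$.
\end{enumerate}
Then every zero-free $f\in\B^\infty_{\Lambda_1}$ is cyclic in all the spaces \eqref{emb}.
\end{theo}

\begin{theo}\label{nec}
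Let $(\Lambda_1,\Lambda)$ be a pair with $\Lambda_1$ regular. If the series in \eqref{ser} converges, then some zero-free $f\in\B^\infty_{\Lambda_1}$ is cyclic in none of the spaces \eqref{emb}.
\end{theo}

When $\Lambda_1$ is small, regularity is unnecessary in both directions.

\begin{coro}\label{small}
Let $(\Lambda_1,\Lambda)$ be a pair with $\int_0\sqrt{\Lambda_1(t)/t}\,dt<\infty$, and let $X$ be any of the spaces \eqref{emb}. All zero-free functions in $\B^\infty_{\Lambda_1}$ are cyclic in $X$ if and only if $\Lambda$ satisfies \eqref{nik}.
\end{coro}

For constant $\Lambda_1$ this extends the theorem of \cite{BEH} from $S$ to all bounded zero-free functions. For weights without convexity, cyclicity of these functions was obtained by El-Fallah, Kellay, and Seip \cite{EKS} and by Bergqvist, Limani, and Malman \cite{BLM} under stronger conditions of the type $\int_0\Lambda(t)\,dt=\infty$.

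To prove Theorem~\ref{suf}, we take a functional $\ell$ annihilating $[f]$ and study the function $\zeta\mapsto\ell(f(\zeta\,\cdot))$. The gap makes it well approximable by polynomials, and the absence of zeros of $f$ makes it very small near $\zeta=1$. In case (b) we conclude by a classical theorem on Bernstein's approximation problem; this problem and quasianalyticity were already the tools of \cite{B} and \cite{NN}. In case (a) we use a uniqueness theorem which requires no convexity. For Theorem~\ref{nec} we construct a zero-free function of almost maximal growth along two curves, and adapt the method of Keldysh to the domain between them.

It remains open how far the regularity assumption in Theorem~\ref{nec} can be relaxed, and whether the additional assumption on $g$ for infinite order is needed in Theorem~\ref{main}.

Section~\ref{s2} contains the uniqueness theorem and Section~\ref{s3} the estimates on rotations and derivatives of zero-free functions. Theorem~\ref{suf} and Corollary~\ref{small} follow in Section~\ref{s4}. The extremal function is built in Section~\ref{s5}, and Theorems~\ref{nec} and \ref{main} are proved in Section~\ref{s6}.

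\section{A boundary uniqueness theorem}\label{s2}

The next statement is related to the Carleson--Salinas--Korenblum theorem on analytic quasianalytic classes. The use of the two constants theorem is borrowed from Beurling's theory of quasianalyticity (see \cite[VII.B]{K}).

\begin{proposition}\label{uniq}
Let $\Phi$ be analytic in $\DD$ and continuous in $\overline\DD$, with $|\Phi|\le1$. Let positive numbers $N_j,G_j$ satisfy
\begin{equation}\label{seq}
N_{j+1}\ge4N_j,\qquad \sum_j\frac{G_j}{\sqrt{N_j}}=\infty .
\end{equation}
Suppose that for every $j$,
\begin{enumerate}
\item[(a)] $|\Phi-P_j|\le e^{-G_j}$ in $\overline\DD$ for some polynomial $P_j$ of degree at most $N_j$;
\item[(b)] $|\Phi(e^{iy})|\le e^{-G_j}$ for real $y$ with $|y|\le G_j/N_j$.
\end{enumerate}
Then $\Phi=0$.
\end{proposition}

\begin{proof}
We may discard the indices with $G_j<N_j^{1/4}$, so that $G_j\to\infty$. Suppose that $\Phi\ne0$. In the right half-plane, the function $v(s)=-\log|\Phi(e^{-s})|\ge0$ majorizes the Poisson integral of its boundary values. The function
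$$
\mu(r)=\int_{-r}^rv(iy)\,dy
$$
is finite, continuous, and $O(r)$ at infinity. Let $r_j$ be the largest $r$ such that $\mu(r)\ge200N_jr^2$. Then $\mu(r_j)=200N_jr_j^2$. By (b),
$$
r_j\ge x_j:=\frac{G_j}{200N_j}.
$$
Also $\mu(2r_{j+1})\ge\mu(r_{j+1})\ge200N_j(2r_{j+1})^2$, so that $r_j\ge2r_{j+1}$.

Fix a large $j$ and omit it from the notation. For $|y|\le r$ we have
$$
v(x+iy)\ge\frac1\pi\,\frac{x\mu(r)}{x^2+4r^2}\ge\frac{G}{5\pi}\ge\frac G{16}.
$$
The function $P(e^{-s})e^{N(s-x)}$ is bounded in the half-plane $\Re s\le x$. Its modulus is at most $2$ on the boundary line, and at most $2e^{-G/16}$ on the segment $x+i[-r,r]$. As $r\ge x$, this segment has harmonic measure at least $1/4$ at each point $iy$ with $|y|\le r$. Therefore $|P(e^{-iy})|\le2e^{G/200-G/64}$, and for large $j$ we get
$$
v(iy)\ge G_j/100,\qquad |y|\le r_j .
$$
It follows that $\mu(r_j)-\mu(r_{j+1})\ge r_jG_j/100$, and hence
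$$
\sqrt{\mu(r_j)}-\sqrt{\mu(r_{j+1})}\ge\frac{r_jG_j}{200\sqrt{\mu(r_j)}}=\frac{1}{200^{3/2}}\,\frac{G_j}{\sqrt{N_j}} .
$$
Summation over $j$ contradicts \eqref{seq}.
\end{proof}

\section{Auxiliary estimates}\label{s3}

Throughout this section $(\Lambda_1,\Lambda)$ is a pair.

\begin{lem}\label{gam}
The function $\gamma$ is non-negative and non-decreasing. If the infimum defining $h_{\Lambda_1}(x)$ is attained at $t_x$, then
\begin{gather}
\gamma(x)\le g(t)+x(t-t_x),\qquad t\ge t_x,\label{g1}\\
g\bigl(t_x+\gamma(2x)/x\bigr)\le\gamma(2x).\label{g2}
\end{gather}
\end{lem}

\begin{proof}
Let $x<x'$. For all $t,t'>0$ we have
$$
h_\Lambda(x)+h_{\Lambda_1}(x')\le(\Lambda_1(t)+xt)+(\Lambda(t')+x't'),
$$
as one sees by testing the first infimum at $\max(t,t')$ and the second at $\min(t,t')$. Thus $\gamma(x)\le\gamma(x')$. Inequality \eqref{g1} follows from $h_\Lambda(x)\le\Lambda_1(t_x)+g(t)+xt$.

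Let the infimum defining $h_\Lambda(2x)$ be attained at $t^*$. Then $g(t^*)\le\gamma(2x)$, and
$$
h_{\Lambda_1}(x)+xt^*\le h_\Lambda(2x)=h_{\Lambda_1}(2x)+\gamma(2x)\le h_{\Lambda_1}(x)+xt_x+\gamma(2x).
$$
Hence $t^*\le t_x+\gamma(2x)/x$, which gives \eqref{g2}.
\end{proof}

In the next two lemmas $c_0,c,C$ are positive absolute constants. We first replace the quotient $f(e^{iy}z)/f(z)$ by a function of controlled size, using an explicit weighted solution of a $\bar\partial$ equation in the manner of Jones \cite{J}.

\begin{lem}\label{dbar}
Let $F$ be analytic in $\DD$ and let $H=L-\Re F>0$, where $L$ is a constant. Let $m\le L$ be a positive integer, let $0<d<1$, and let $y$ be real with $|y|\le c_0md/L$. Set $w(z)=F(e^{iy}z)-F(z)$ and $\Delta=\{|z|<1-d\}$. Then $H(e^{iy}z)\ge\frac23H(z)$ in $\Delta$, and there is a function $Q$ analytic in $\Delta$ such that
$$
|Q|\le \frac Cd\,e^{2m}\ \text{ in }\Delta,\qquad |Q-e^{w}|\le\frac Cd\,e^{-m}\ \text{ in }\Delta\cap\{H\le3L\}.
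$$
\end{lem}

\begin{proof}
Take $M=12e^4$, $c_0=1/(6M)$, and set
$$
U(z)=\frac{d\,H(z)}{L(1-|z|^2)},\qquad K(z,\zeta)=\frac{1-|\zeta|^2}{1-\bar\zeta z}.
$$
By the Schwarz--Pick lemma, $|\nabla H|=|F'|\le2H/(1-|z|^2)$. Hence, for $z\in\Delta$, the function $H$ changes along the arc from $z$ to $e^{iy}z$ by a factor at most $e^{2c_0}<3/2$. Moreover, in $\Delta$ we have
$$
|w|\le3c_0mU,\qquad |\nabla U|\le4U/d .
$$
Harnack's inequality gives
\begin{equation}\label{har}
U(z)\ge\tfrac14|K(z,\zeta)|^2\,U(\zeta),\qquad z,\zeta\in\DD .
\end{equation}
Let $\chi$ be a fixed smooth function of $U$ with values in $[0,1]$, equal to $1$ for $U\le M$ and to $0$ for $U\ge2M$. In $\Delta$ we have $|\bar\partial\chi|\le C/d$, and $|w|\le m$ on the support of $\chi$. Since $K(\zeta,\zeta)=1$, the function
$$
Q(z)=\chi(z)e^{w(z)}-\frac1\pi\int_\Delta\frac{K(z,\zeta)^m\,e^{w(\zeta)}\,\bar\partial\chi(\zeta)}{z-\zeta}\,dA(\zeta)
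$$
is analytic in $\Delta$. The first estimate follows from $|K|\le2$. If $z\in\Delta$ and $H(z)\le3L$, then $U(z)\le3$. Thus $\chi(z)=1$, and \eqref{har} gives $|K(z,\zeta)|\le e^{-2}$ on the support of $\bar\partial\chi$. This proves the second estimate.
\end{proof}

We write $f_\zeta(z)=f(\zeta z)$ for $|\zeta|\le1$.

\begin{lem}\label{rot}
Let $f$ be zero-free with $\|f\|_{\Lambda_1}\le1$. Suppose that
$$
0<t\le1,\qquad G=g(t)\ge12,\qquad N=\frac{\Lambda_1(t/2)+g(t)}t .
$$
\begin{enumerate}
\item[(a)] There is a polynomial $P$ of degree at most $6N$ with $\|f-P\|_\Lambda\le4e^{-G}$.
\item[(b)] For each real $y$ with $|y|\le cG/N$ there is a polynomial $q$ such that
$$
\|f_{e^{iy}}-qf\|_\Lambda\le CN^2e^{-G/12}.
$$
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $P$ be the de la Vall\'ee Poussin mean of $f$ which has degree less than $2n$ and keeps the first $n=\lceil2N\rceil$ Taylor coefficients. Then $\|f-P\|_{\Lambda_1}\le4$, which gives the required bound for $t(z)\le t$. For $t(z)\ge t$, the Schwarz lemma in the disc of radius $e^{-t/2}$ yields
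$$
|f(z)-P(z)|\le4e^{\Lambda_1(t/2)-Nt}=4e^{-G}.
$$

(b) Write $f=e^F$ and apply Lemma~\ref{dbar} to $F(e^{-t/2}z)$, with
$$
L=Nt,\qquad m=\lfloor G/12\rfloor,\qquad d=1-e^{-t/4}.
$$
Returning to the original variable, we obtain a function $Q$ analytic in $|z|<e^{-3t/4}$ and bounded by $Ct^{-1}e^{2m}$. It differs from $f_{e^{iy}}/f$ by at most $Ct^{-1}e^{-m}$ at the points where $|f|\ge e^{-2L}$. At the other points of this disc, $|f_{e^{iy}}|\le e^{-L}$.

Let $q$ be the Taylor polynomial of $Q$ of degree $\lfloor12m/t\rfloor$. Cauchy's estimates give
$$
|q|\le Ct^{-2}e^{11m}\ \text{ in }\DD,\qquad |q-Q|\le Ct^{-2}e^{-m}\ \text{ for }|z|\le e^{-t}.
$$
If $t(z)\ge t$ and $|f(z)|\ge e^{-2L}$, it follows that
$$
|f_{e^{iy}}(z)-q(z)f(z)|\le Ct^{-2}e^{-m}|f(z)|.
$$
At all other points of $\DD$, both $|f(z)|$ and $|f_{e^{iy}}(z)|$ are at most $e^{\Lambda(t(z))-G}$. Indeed, either $g(t(z))\ge G$, or both values are at most $e^{-L}\le e^{-G}$. It remains to note that $11m-G\le-m$ and $1/t\le N$.
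\end{proof}

The last lemma is an infinitesimal version of Lemma~\ref{rot}(b). Set $D=z\,d/dz$.

\begin{lem}\label{der}
Suppose that $\gamma(x)/\log x\to\infty$ as $x\to\infty$. If $f$ is zero-free and $\|f\|_{\Lambda_1}\le1$, then for every $k\ge0$ the function $D^kf$ belongs to the subspace $[f]$ of $\B^{\infty,0}_\Lambda$.
\end{lem}

\begin{proof}
The function $\varphi(t)=\max_{t(z)=t}\log|f(z)|$ is convex and non-increasing. Fix $t<1/2$ and put $b=\Lambda_1(t)-\varphi(t)\ge0$. Let $\delta$ be the largest number in $(0,t/2]$ with $\varphi(t-\delta)\le\Lambda_1(t)+1$, and let $x=1/\delta$. We claim that
$$
\Lambda_1(t')+xt'\ge\Lambda_1(t)+xt-2,\qquad 0<t'<t .
$$
This is clear if $t-t'\le2\delta$. Otherwise $\delta<t/2$, so $\varphi(t-\delta)=\Lambda_1(t)+1$, and by convexity $\Lambda_1(t')\ge\varphi(t')\ge\Lambda_1(t)+x(t-t')$. Since $\Lambda_1\ge\Lambda-g(t)$ on $[t,\infty)$, the claim implies that
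$$
g(t)\ge\gamma(x)-2 .
$$

Convexity also gives $\varphi(t)-\varphi(1)\le(b+1)x$, and hence $\varphi(t-\delta)\le\varphi(1)+2(b+1)x$. The function $q=D^kf/f$ is a polynomial in $D\log f,\dots,D^k\log f$. By the Borel--Carath\'eodory and Cauchy inequalities, $|q|\le C((b+1)x)^C$ in the disc $|z|\le e^{-t}$, with $C$ independent of $t$. Therefore,
$$
|q(rz)f(z)|e^{-\Lambda(t)}\le C((b+1)x)^Ce^{2-b-\gamma(x)},\qquad t(z)=t,\quad 0<r\le1 .
$$
The right-hand side tends to $0$ with $t$, because $x\ge2/t$. Thus $q_rf\to D^kf$ in $\B^{\infty,0}_\Lambda$ as $r\to1$, and clearly $q_rf\in[f]$ for $r<1$.
\end{proof}

\section{Proofs of Theorem~\ref{suf} and Corollary~\ref{small}}\label{s4}

\begin{proof}[Proof of Theorem~\ref{suf}]
By \eqref{emb} it is enough to consider $\B^{\infty,0}_\Lambda$. Let $\|f\|_{\Lambda_1}\le1$, and let $\ell$ be a functional of norm at most $1$ vanishing on $[f]$. The function
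$$
\Phi(\zeta)=\ell(f_\zeta)=\sum_{n\ge0}a_n\zeta^n,\qquad a_n=\widehat f(n)\,\ell(z^n),
$$
is analytic in $\DD$, continuous in $\overline\DD$, and bounded by $1$. As $\Phi(0)=f(0)\ell(1)$, it suffices to show that $\Phi=0$.

(a) Put $N(t)=(\Lambda_1(t/2)+g(t))/t$, so that $\int_0g(t)N(t)^{-1/2}\,dt/t=\infty$. In each interval $[4^{-i-1},4^{-i}]$ choose a point where $gN^{-1/2}$ is largest. Keeping either the even or the odd $i$, we get points $t_j$ such that $N_j=N(t_j)$ and $G_j=g(t_j)$ satisfy \eqref{seq}. We may also assume that $G_j\ge N_j^{1/4}$.

The maps $f\mapsto f_\zeta$ do not increase the norm. Hence Lemma~\ref{rot} shows that, for large $j$, the function $\Phi$ is within $4e^{-G_j}$ of a polynomial of degree at most $6N_j$, and that $|\Phi(e^{iy})|\le e^{-G_j/13}$ for $|y|\le cG_j/N_j$. Proposition~\ref{uniq}, applied to the sequences $6N_j$ and $\min(c,1/13)\,G_j$, gives $\Phi=0$.

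(b) Cauchy's estimates give $|\widehat f(n)|\,\|z^n\|_\Lambda\le e^{-\gamma(n)}$. Thus $|a_n|\le e^{-\omega(n)}$ for large $n$, and by Lemma~\ref{der},
$$
\sum_{n\ge0}n^ka_n=\ell(D^kf)=0,\qquad k\ge0 .
$$
In other words, all the moments of the measure $\mu=\sum a_n(\delta_{\sqrt n}+\delta_{-\sqrt n})$ vanish.

We use the Izumi--Kawata theorem (see \cite[VI.D]{K}): if $W\ge1$ is even and continuous, $\log W(u)$ is a convex function of $\log u$, and $\int^\infty u^{-2}\log W(u)\,du=\infty$, then a measure with vanishing moments and $\int W\,d|\mu|<\infty$ is zero. Fix a large $x_0$ and set
$$
\widetilde\omega(x)=\eps\int_{x_0}^{\max(x,x_0)}\frac{\omega(y)}y\,dy,\qquad W(u)=e^{\widetilde\omega(u^2)/2}.
$$
The function $\widetilde\omega$ is convex in $\log x$, it does not exceed $\omega$ on $[x_0,\infty)$, and $\int^\infty\widetilde\omega(x)x^{-3/2}\,dx=\infty$ by Fubini's theorem. Hence $\mu=0$ and $\Phi=0$.
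\end{proof}

\begin{proof}[Proof of Corollary~\ref{small}]
We have
$$
\frac{g(t)}{\sqrt{\Lambda_1(t/2)+g(t)}}\ge\sqrt{\Lambda(t)}-\sqrt{\Lambda_1(t/2)},
$$
so \eqref{nik} implies condition (a) of Theorem~\ref{suf}. If \eqref{nik} fails, then $S$ is not cyclic by \cite{BEH}.
\end{proof}

\section{An auxiliary domain for regular weights}\label{s5}

In this section $\Lambda_0$ is a regular weight, $\nu=|\Lambda_0'|$, and the corresponding function $\tau$ satisfies
\begin{equation}\label{div}
\int^\infty\tau(x)e^{x/2}\,dx=\infty .
\end{equation}
We use the variable $s$ given by $z=e^{-s}$. We look for an analytic function whose real part lies below $\Lambda_0(\Re s)$ and touches it along two curves. For $\Lambda_0(t)=t^{-\alpha}$, $\alpha>1$, this is a negative multiple of $s^{-\alpha}$, and the curves are the rays $\arg s=\pm\pi/(\alpha+1)$. In general we take the logarithm $\xi$ of the derivative of the unknown function as a new variable, $s=\sigma(\xi)$. The contact condition then becomes linear: $\Re\sigma(x\pm i\pi)=\tau(x)$.

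Denote the limit in (R2) by $-\kappa$. Since $\lambda$ is bounded and not integrable at $+\infty$, we have $0\le\kappa\le1$, with $\kappa=0$ if $\lambda_\infty>0$. In each sector $|\arg\xi|\le\beta<\pi/2$, as $\xi=re^{i\theta}\to\infty$,
\begin{equation}\label{asy}
\lambda(\xi)\sim\lambda(r)e^{-i\kappa\theta},\qquad \lambda(r)=r^{-\kappa+o(1)},\qquad |\tau(\xi)|,\ |\tau'(\xi)|=e^{-\lambda_\infty\Re\xi+o(r)} .
\end{equation}
Also $\tau(\xi)\to0$ there, because $\partial_r\log|\tau|\le-c\lambda(r)$. By \eqref{div}, $\lambda_\infty\le1/2$. Integrating the identity $\frac d{dx}\Lambda_0(\tau(x))=e^x|\tau'(x)|$, we see that
\begin{equation}\label{quarter}
\nu(t)^{1/4}=o(\Lambda_0(t)),\qquad t\to0 .
\end{equation}
Finally, $\tau''/\tau'=-\lambda+\lambda'/\lambda$ is negative far out on the real axis; for $\kappa=0$ we use here that $r\lambda(r)\to\infty$. Thus $\tau$ is convex, and so is its inverse function $\log\nu$ on some interval $(0,t_0]$, $t_0<1$.

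Fix a large $x_0$ and set
\begin{equation}\label{sig}
\sigma(\xi)=\frac1{2\pi}\int_{x_0}^\infty\frac{\tau(\zeta)\,d\zeta}{\cosh\frac{\xi-\zeta}2},\qquad|\Im\xi|<\pi .
\end{equation}
In the variable $k=e^{\xi/2}$ this is $\frac1\pi\int_{|y|>e^{x_0/2}}\frac{\tau(2\log|y|)}{k-iy}\,dy$, so that $\Re\sigma$ is a Poisson integral. Therefore $\Re\sigma>0$ in the strip, and $\Re\sigma(x\pm i\pi)=\tau(x)$ for $x>x_0$.

Given a large $x_1$, we consider the convex domain
$$
\Sigma=\begin{cases}\{\Re\xi>x_1,\ |\Im\xi|<2/\lambda_\infty\},&\lambda_\infty>0,\\
\{\Re\xi>x_1,\ |\xi|<20\Re\xi\},&\lambda_\infty=0 .\end{cases}
$$
In both cases $\Sigma$ contains the half-strip $\{\Re\xi>x_1,\ |\Im\xi|<4\}$.

\begin{lem}\label{map}
For large $x_1$, the function $\sigma$ continues analytically to a neighborhood of $\overline\Sigma$ and has the following properties.
\begin{enumerate}
\item[(a)] In $\overline\Sigma$ we have $0<|\sigma|<t_0$, $0<|\sigma'/\sigma|\le1$, and $|\sigma''/\sigma'|\le1$. As $\xi\to\infty$ in $\Sigma$, we have $\sigma(\xi)\to0$ and $e^{\xi/2}\sigma'(\xi)\to\infty$.
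\item[(b)] Let $\arg\sigma$ be the branch vanishing on the real axis. Then $\sigma$ is injective on
$$
\Sigma_+=\{\xi\in\Sigma:|\arg\sigma(\xi)|<\pi/2\}.
$$
This set contains all $\xi\in\Sigma$ with $|\Im\xi|\le\pi$. If $\lambda_\infty>0$, its closure misses the horizontal sides of $\Sigma$.
\item[(c)] Let $x+iy\in\Sigma_+$. Then $\Re\sigma(x+iy)\ge\tau(x)$ if $|y|\le\pi$, and $\Re\sigma(x+iy)\le\tau(x)$ if $|y|\ge\pi$.
\item[(d)] If $\xi\in\Sigma_+$, $|\xi|\ge10\Re\xi$, and $|\xi|$ is large, then $\nu(\Re\sigma(\xi))\ge e^{|\xi|/2}$ and $|\sigma'(\xi)|=e^{o(|\xi|)}$.
\end{enumerate}
\end{lem}

\begin{proof}
For large $x_0$, the function $\tau$ is analytic and bounded in the angle $|\zeta-x_0|\le40\Re(\zeta-x_0)$. We continue $\sigma$ to a point $\xi=x+iy$ inside this angle by moving the path in \eqref{sig}: it follows a side of the angle up to height $y$, and then goes horizontally to $+\infty$. The poles of the kernel, which lie on the vertical line through $\xi$, are not crossed. The first part of the path contributes $O(xe^{-x/8})$ for $|\xi|\le30x$, and $O(e^{-x/2})$ for bounded $y$. The second part contributes
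$$
\frac1{2\pi}\int\frac{\tau(u+iy)\,du}{\cosh\frac{x-u}2},
$$
where the kernel is positive and has integral $1$ over the whole line. Put $\eta=-\sigma'/\sigma$.

\smallskip
{\bf Case 1:} $\lambda_\infty>0$. For bounded $y$ we have $\tau(u+iy)\sim\tau(u)e^{-i\lambda_\infty y}$ as $u\to\infty$, and \eqref{div} gives $e^{x/2}\sigma(x)\to\infty$. Hence
$$
\sigma(x+iy)\sim\sigma(x)e^{-i\lambda_\infty y},\qquad x\to\infty,
$$
in every half-strip. The harmonic function $\arg\sigma+\lambda_\infty y$ tends to $0$ there, and so do its derivatives. Thus $\eta\to\lambda_\infty$ and $\eta'\to0$. On the horizontal sides of $\Sigma$, $|\arg\sigma|$ tends to $2>\pi/2$.

\smallskip
{\bf Case 2:} $\lambda_\infty=0$. Now $\tau'/\tau$ and $\tau''/\tau'$ tend to $0$ in the angle. By dominated convergence and \eqref{asy}, we have $\sigma\sim\tau$ for $|\xi|\le30x$. After an integration by parts, the same argument gives $\sigma'\sim\tau'$. Hence $\eta\sim\lambda$, and by Cauchy's estimates $\xi\eta'/\eta\to-\kappa$ in $\overline\Sigma$.

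\smallskip
In both cases we get (a). Moreover, for large $x_1$,
$$
\Re\eta>0,\qquad \Re\frac{\sigma''}{\sigma'}=\Re\Bigl(-\eta+\frac{\eta'}\eta\Bigr)<0\qquad\text{in }\overline\Sigma ;
$$
in Case 2 with $\kappa=0$ we use that $\xi\eta\to\infty$. The first inequality shows that $\log\sigma$ is injective on the convex domain $\Sigma$, and (b) follows. The two inequalities also show that $\arg\sigma$ and $\arg(-\sigma')$ decrease from $0$ as we move up from the real axis. So the vertical sections of $\Sigma_+$ are intervals, and in the upper half of $\Sigma_+$,
$$
0>\arg(-\sigma')=\arg\sigma+\arg\eta>-\pi .
$$
Thus $\partial_y\Re\sigma=\Im(-\sigma')<0$ there. By symmetry this proves (c).

Only Case 2 occurs in (d). Let $r=|\xi|$. We have
$$
\partial_\theta\log\sigma(re^{i\theta})\sim-i\,r\lambda(r)\,e^{i(1-\kappa)\theta}.
$$
If $\kappa<1$, the imaginary part of this expression tends uniformly to $-\infty$, and there are no points as in (d). If $\kappa=1$, then $\log|\sigma(\xi)|=\log\sigma(r)+o(r\lambda(r))$. Furthermore,
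$$
\tau(r)=\Re\sigma(r+i\pi)=\sigma(r)\bigl(1+O(\lambda(r))\bigr),\qquad \log\frac{\tau(r/2)}{\tau(r)}\sim r\lambda(r)\log2 .
$$
Therefore $|\sigma(\xi)|\le\tau(r/2)$ for large $r$. Together with $\sigma'\sim\tau'$ and \eqref{asy}, this gives (d).
\end{proof}

Define
$$
E(\xi)=\int_{x_1}^\xi e^\zeta\sigma'(\zeta)\,d\zeta,\qquad\xi\in\Sigma .
$$
We have $|E(\xi)|\le|\xi|e^{\Re\xi}$. The derivative of $\Re E(x\pm i\pi)$ equals $-e^x\tau'(x)$, and $\sigma'<0$ on the real axis. With Lemma~\ref{map}(a) this gives
\begin{equation}\label{E}
\Re E(x\pm i\pi)=\Lambda_0(\tau(x))+\mathrm{const},\qquad \lim_{x\to+\infty}e^{-x/2}E(x)=-\infty .
\end{equation}

\begin{proposition}\label{ext}
There is a function $F$ analytic in $\DD$ such that
\begin{enumerate}
\item[(a)] $\Re F(z)\le\Lambda_0(t)+C\nu(t)^{1/4}$ for $t=t(z)\le t_0$;
\item[(b)] for every $B>0$ there is $C_B$ such that
$$
\bigl|F(e^{-\sigma(\xi)-\rho})-E(\xi)\bigr|\le C_Be^{x/2}
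$$
whenever $x=\Re\xi$ is large, $|\Im\xi|\le\pi$, $\Re\rho\ge0$, and $|\rho|\le Be^{-x/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Sigma_1=\{\Re\xi>x_1+2,\ |\xi|<10\Re\xi\}$. Choose a smooth function $0\le\chi\le1$ with bounded gradient, equal to $1$ on $\Sigma_1$, and vanishing where $\Re\xi\le x_1+1$ or $|\xi|\ge15\Re\xi$. Set
$$
F_1(\sigma(\xi))=\chi(\xi)E(\xi),\qquad\xi\in\Sigma_+,
$$
and $F_1=0$ elsewhere in the right half-plane. By Lemma~\ref{map}(a),(b), the part of $\Sigma_+\cap\operatorname{supp}\chi$ where $\Re\sigma\ge\eps$ is compact for each $\eps>0$. Hence $F_1$ is smooth, and it vanishes for $|s|\ge t_0$. In the open set $\Omega=\sigma(\Sigma_1\cap\Sigma_+)$ it is analytic, with $F_1'(\sigma(\xi))=e^\xi$. At the points described in Lemma~\ref{map}(d) we have $|E|+|E/\sigma'|\le e^{|\xi|/8}$, and the rest of $\Sigma_+\setminus\Sigma_1$ is bounded. Therefore,
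\begin{equation}\label{out}
|F_1(s)|+|\bar\partial F_1(s)|\le C\nu(\Re s)^{1/4},\qquad s\notin\Omega,\quad 0<\Re s\le t_0 .
\end{equation}

Consider $\psi(s)=\Lambda_0(\Re s)-\Re F_1(s)$. By \eqref{quarter} and \eqref{out}, $\psi\ge-C_0$ outside $\Omega$ for some $C_0$. We claim that this bound holds everywhere. Suppose that $\psi(s_0)<-C_0-\eps$ with $\eps>0$. Then the minimum of $\psi(s)-\eps\Re s$ over the rectangle $\Re s_0\le\Re s\le1$, $|\Im s|\le1$, is attained at a point $s=\sigma(\xi)\in\Omega$. There the vertical derivative of $\psi$ is $0$ and the horizontal one is at least $\eps$, that is,
$$
\Im e^\xi=0,\qquad -\nu(\Re s)-\Re e^\xi\ge\eps .
$$
So $\Im\xi$ is an odd multiple of $\pi$ and $e^{\Re\xi}>\nu(\Re s)$. The last inequality means that $\Re\sigma(\xi)>\tau(\Re\xi)$, contrary to Lemma~\ref{map}(c). The claim is proved.

Now regard $F_1$ as a function of $z=e^{-s}\in\DD$, $|\Im s|\le\pi$. Let $\varphi=\frac14\log\nu$, let $m(\zeta)$ be the integer part of $|\varphi'(t(\zeta))|$, and set
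$$
J(z)=\frac1\pi\int_{t(\zeta)<t_0}\Bigl(\frac z\zeta\Bigr)^{m(\zeta)}\frac{\bar\partial F_1(\zeta)}{z-\zeta}\,dA(\zeta).
$$
Since $\varphi$ is convex and decreasing,
$$
|z/\zeta|^{m(\zeta)}\le e^{1+\varphi(t)-\varphi(t(\zeta))},\qquad t=\min(t(z),t_0).
$$
By \eqref{out}, the integral converges absolutely, $|J(z)|\le C\nu(t)^{1/4}$, and $\bar\partial J=\bar\partial F_1$. Thus $F=F_1-J$ is analytic in $\DD$ and satisfies (a).

Let $\xi$ and $\rho$ be as in (b). By Lemma~\ref{map}(a), $\rho=o(|\sigma'(\xi)|)$, and $|\sigma''/\sigma'|\le1$ in the disc of radius $1/2$ centered at $\xi$. Hence $\sigma(\xi)+\rho=\sigma(\xi')$ for some $\xi'$ with $|\xi'-\xi|\le C|\rho/\sigma'(\xi)|=o(1)$. As $\Re\sigma(\xi')>0$ and $|\arg\sigma(\xi')|<\pi$, the point $\xi'$ lies in $\Sigma_1\cap\Sigma_+$. We have
$$
|E(\xi')-E(\xi)|\le Ce^x|\rho|\le CBe^{x/2}.
$$
Finally, $\Re\sigma(\xi')\ge\tau(x)$ by Lemma~\ref{map}(c), so that $|J(e^{-\sigma(\xi')})|\le Ce^{x/4}$. This proves (b).
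\end{proof}

\section{Proofs of Theorems~\ref{nec} and \ref{main}}\label{s6}

For a regular weight and large $n$, the infimum defining $h(n)$ is attained at $\tau(\log n)$, and $h'(n)=\tau(\log n)$.

\begin{proof}[Proof of Theorem~\ref{nec}]
By \eqref{emb}, it suffices to find a zero-free $f\in\B^\infty_{\Lambda_1}$ which is not cyclic in $\B^1_\Lambda$. Let $\tau_1$ correspond to $\Lambda_1$.

Suppose first that $\int^\infty\tau_1(x)e^{x/2}\,dx<\infty$. Then $h_{\Lambda_1}(x)x^{-3/2}$ is integrable at infinity, and so is $h_\Lambda(x)x^{-3/2}$. The inequality $\Lambda(t)/t>x$ implies that $t\le h_\Lambda(x)/x$. Hence
$$
\int_0^1\sqrt{\frac{\Lambda(t)}t}\,dt\le1+\int_1^\infty\frac{h_\Lambda(x)}{2x^{3/2}}\,dx<\infty,
$$
and by \cite{BEH} we can take $f=S$.

From now on $\tau_1$ satisfies \eqref{div}. To absorb the error in Proposition~\ref{ext}(a), we decrease $\Lambda_1$ slightly. Set
$$
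\tau(\xi)=\tau_1(\xi)-e^{-2\xi/3}.
$$
Define a weight $\Lambda_0$ by $\Lambda_0'(\tau(x))=-e^x$ on a short interval $(0,t_1)$, and by $\Lambda_0=\Lambda_1$ on $[t_1,\infty)$. Since $\lambda_\infty\le1/2$, relations \eqref{asy} show that the subtracted term is exponentially small compared with $\tau_1$ and $\tau_1'$ in every sector. So $\Lambda_0$ is regular and satisfies \eqref{div}. As $\tau<\tau_1$, the difference $\Lambda_1-\Lambda_0$ is non-negative and non-increasing. For large $n$ we have $h_{\Lambda_1}(n)-h_{\Lambda_0}(n)=3n^{1/3}+\mathrm{const}$. Taking $n=\nu(t)=|\Lambda_0'(t)|$, we obtain for small $t$
$$
\Lambda_1(t)-\Lambda_0(t)\ge h_{\Lambda_1}(n)-h_{\Lambda_0}(n)\ge3\nu(t)^{1/3}-C .
$$
Let $F$ be given by Proposition~\ref{ext}. Then $f=e^F$ belongs to $\B^\infty_{\Lambda_1}$.

For the rest of the proof, $g$ and $\gamma$ refer to the pair $(\Lambda_0,\Lambda)$. Its series \eqref{ser} still converges. Hence the numbers $c_j=2^{1-j}(1+\gamma(2\cdot4^{j+1}))$, $j\ge0$, have a finite sum $B$. The function
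$$
\rho(k)=\sum_{j\ge0}\frac{c_j}{k+2^j},\qquad\Re k\ge0,
$$
satisfies $\Re\rho>0$ and $|\rho(k)|\le B/|k|$. Keeping only the term with $2^j\le|y|<2^{j+1}$, we get
\begin{equation}\label{rho}
\Re\rho(iy)\ge\frac{1+\gamma(2y^2)}{y^2},\qquad|y|\ge1 .
\end{equation}
For $\Re k\ge0$ and $|k|\ge k_0$, with $k_0$ large, put
$$
\xi=2\log k,\qquad z(k)=e^{-\sigma(\xi)-\rho(k)}\in\DD .
$$

Suppose that $q_jf\to1$ in $\B^1_\Lambda$ for some polynomials $q_j$. Consider the subharmonic functions
$$
V_j(k)=\log|(q_jf)(z(k))|-\Re E(\xi).
$$
They are uniformly bounded from above on the arc $|k|=k_0$. By Proposition~\ref{ext}(b),
\begin{equation}\label{type}
V_j(k)\le C_B|k|+\log\sup_\DD|q_j| .
\end{equation}
Let $k=iy$, $n=y^2$, and $t=\tau(\log n)+\gamma(2n)/n$. By \eqref{rho}, $t(z(k))\ge t+1/n$. Thus the disc of radius $1/(4n)$ centered at $z(k)$ lies in $\{|z|\le e^{-t}\}$. The mean value inequality on this disc and \eqref{g2} give
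$$
\log|(q_jf)(z(k))|\le\Lambda(t)+2\log n+C\le\Lambda_0(\tau(\log n))+\gamma(2n)+2\log n+C .
$$
Using \eqref{E}, we conclude that
$$
V_j(iy)\le u(y):=\gamma(2y^2+1)+4\log(1+|y|)+C_1,\qquad|y|\ge k_0,
$$
where $C_1>0$ does not depend on $j$ and exceeds the bound on the arc.

Since $\int u(y)(1+y^2)^{-1}\,dy<\infty$, the Poisson integral $\mathcal Pu$ is finite in the right half-plane, and $\mathcal Pu(k)=o(k)$ as $k\to+\infty$. Extend $\max(V_j,C_1)$ by the constant $C_1$ to the half-disc $|k|<k_0$, and subtract $\mathcal Pu$. We obtain a subharmonic function in the half-plane which is non-positive on the boundary. By \eqref{type} and the Phragm\'en--Lindel\"of theorem,
$$
V_j(k)\le C_B\Re k+\mathcal Pu(k).
$$
The right-hand side is independent of $j$. Letting $j\to\infty$ at a real point $k=e^{x/2}$, we get $-E(x)\le(C_B+o(1))e^{x/2}$. This contradicts \eqref{E}. Hence $f$ is not cyclic.
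\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{nec}, cyclicity of all zero-free functions implies \eqref{ser}. We show that \eqref{ser} implies the corresponding integral condition, and that the latter implies cyclicity. Let $\tau$ correspond to $\Lambda_1$, and let $t_x=\tau(\log x)$.

\smallskip
{\bf Case 1:} $\Lambda_1$ has finite order $\alpha$. Then $|\Lambda_1'|$ varies regularly with index $-\alpha-1$, and so
$$
\Lambda_1(t/2)\asymp\Lambda_1(t)\asymp t|\Lambda_1'(t)|,\qquad t\to0 .
$$
In particular, \eqref{fin} is equivalent to condition (a) of Theorem~\ref{suf}, and implies cyclicity.

Assume \eqref{ser}. For large $j$ set
$$
x_j=4^j,\qquad G_j=\tfrac12\min(\gamma(x_j),2^j),\qquad s_j=t_{x_j}+G_j/x_j .
$$
Then $s_j\to0$. By Lemma~\ref{gam}, $\sum2^{-j}G_j=\infty$ and $g(s_j)\ge G_j$. We also have $|\Lambda_1'(s_j)|\le x_j$. Therefore, for small $T$, the indices with $T\le s_j<2T$ satisfy
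$$
G_j\le\min(g(T),2T\cdot4^j),\qquad 4^j\ge c\Lambda_1(T)/T .
$$
The sum of $2^{-j}G_j$ over these indices is thus at most
$$
C\min\Bigl(\sqrt{Tg(T)},\,g(T)\sqrt{\frac T{\Lambda_1(T)}}\,\Bigr)\le C'g(T)\sqrt{\frac T{\Lambda(T)}}\le C''\int_{T/2}^T\frac{g(t)\,dt}{\sqrt{t\Lambda(t)}} .
$$
In the last step we used that $u/\sqrt{a+u}$ increases with $u$. Summing over $T=2^{-i}$, we obtain \eqref{fin}.

\smallskip
{\bf Case 2:} $\Lambda_1$ has infinite order. Put $\omega_0(x)=g(t_x)$. By assumption, $\omega_0(x)x^{-\eps}$ is non-decreasing for large $x$, and we may take $\eps\le1/2$. The substitution $x=|\Lambda_1'(t)|$ turns \eqref{inf} into
$$
\int^\infty\omega_0(x)x^{-3/2}\,dx=\infty .
$$
Since $\gamma\le\omega_0$ by \eqref{g1}, condition \eqref{ser} implies \eqref{inf}.

By \eqref{asy}, $t_{x/2}-t_x\ge x^{-1/2}$ for large $x$. Hence \eqref{g2} gives
$$
\gamma(2x)\ge\omega(2x):=\min\bigl(\sqrt x,\,\omega_0(x/2)\bigr).
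$$
The function $\omega(x)x^{-\eps}$ is non-decreasing. If \eqref{inf} holds, then $\sum2^{-j}\omega_0(4^j)=\infty$, and so $\sum2^{-j}\omega(4^j)=\infty$. Thus condition (b) of Theorem~\ref{suf} is fulfilled, and all zero-free functions in $\B^\infty_{\Lambda_1}$ are cyclic.
\end{proof}

\end{document}
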